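\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cona}[thm]{The generalized Auslander conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\im}{im}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\Lr}{\mathfrak{r}}
\newcommand{\Ls}{\mathfrak{s}}
\newcommand{\Lu}{\mathfrak{u}}
\newcommand{\Lgl}{\mathfrak{gl}}
\newcommand{\Lsl}{\mathfrak{sl}}
\newcommand{\Lsp}{\mathfrak{sp}}
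\newcommand{\Lso}{\mathfrak{so}}

\begin{document}

\title[The NIL-affine Auslander conjecture]{A short proof of the NIL-affine Auslander conjecture up to dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a connected, simply connected nilpotent Lie group of dimension at most $5$. Burde, Dekimpe and Deschamps showed that a subgroup of $N\rtimes\Aut(N)$ whose action on $N$ is properly discontinuous and cocompact is virtually polycyclic. We give a short proof of this theorem. It uses no classification of nilpotent Lie algebras, and it proves the classical case $N=\R^n$ along with the others.
\end{abstract}

\maketitle

\section{Introduction}

An action of a group on a manifold is called \emph{crystallographic} if it is properly discontinuous and cocompact. By a theorem of Bieberbach, a crystallographic group of isometries of $\R^n$ is virtually abelian. For groups of affine maps, Auslander's conjecture (\cite{AUS}) predicts that crystallographic groups are virtually polycyclic. The converse question of Milnor (\cite{MIL}), whether all torsionfree virtually polycyclic groups arise in this way, has a negative answer (\cite{BEN}).

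The answer becomes positive (\cite{DEK}, \cite{BAU}) if $\R^n$ may be replaced by any connected, simply connected nilpotent Lie group $N$. The affine group is then $\Aff(N)=N\rtimes\Aut(N)$, acting by $(a,\alpha)\cdot x=a\,\alpha(x)$. This led Burde, Dekimpe and Deschamps (\cite{BDD}) to the following statement.

\begin{cona}
Every subgroup of $\Aff(N)$ which acts crystallographically on $N$ is virtually polycyclic.
\end{cona}

They proved it for $\dim N\le5$ by going through the list of nilpotent Lie algebras. For $N$ of class at most two they quote the classical Auslander conjecture. For one group of class three they develop a theory of invariant lines and positive pairs in $N$. Dekimpe and Petrosyan (\cite{DP}) later reached dimension six. The classical conjecture was proved by Fried and Goldman for $n\le3$ (\cite{FG}), by Tomanov for $n\le5$ (\cite{TOM}), and by Abels, Margulis and Soifer for $n\le6$ (\cite{AMS2}).

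The shortest complete route to dimension five that we know of goes through \cite{TOM}. It has three separate parts: a general theorem on Zariski closures whose simple factors have real rank at most one (also in \cite{DP}), a dynamical argument for special linear and symplectic groups, and the theorem of Margulis on $\SO(3,2)$, quoted from \cite[Theorem A]{AMS1}.

We will reprove the conjecture for $\dim N\le 5$ (Theorem \ref{main}) without assuming any of these results. We keep Tomanov's strategy of combining a dynamical obstruction with a dimension count, and simplify it in three ways.
\begin{itemize}
\item All the dynamics is contained in Lemma \ref{crit}, an observation of a few lines about the conjugates $g^{-k}hg^k$. It also covers $\SO(3,2)$, where one determinant takes the place of orientations and Margulis invariants.
\item In the dimension count we divide only by normal subgroups of $\Gamma$ which are unipotent. No connected hulls of solvable groups have to be constructed. The resulting inequality leaves four representations, so the rank one theorem is not needed.
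\item These representations force $N$ to have class at most two. Hence we need no affine geometry in $N$ and no list of nilpotent Lie algebras.
\end{itemize}
We quote only general facts on algebraic groups, their representations and their subgroups. The origin of the individual arguments is indicated at the start of each section.

\section{Affine groups which are not properly discontinuous}\label{dyn}

In this section we exclude four kinds of linear parts. The outcome, Proposition \ref{improper}, is known: see \cite[Proposition 4.4]{TOM}, \cite[Propositions 2.9 and 2.10]{AMS2} and \cite[Theorem A]{AMS1}. The passage to derived groups is taken from the first two of these. The idea of following a line which lies in two unstable subspaces is due to Margulis (\cite{MAR}, \cite{AMS1}). For the general role of the longest Weyl element see \cite{SMI}.

We write $\ell(g)$ for the linear part of $g\in\Aff(\R^n)$.

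\begin{lem}\label{crit}
Let $g,h\in\Aff(\R^n)$ and $B=\ell(h)$. Assume that $g(x)=Ax+\tau$, where $A$ is diagonalizable over $\R$ and $A\tau=\tau$. Let $P$, respectively $D$, be the sum of the eigenspaces of $A$ for the eigenvalues of modulus $>1$, respectively $\ge1$. Suppose that
\begin{enumerate}
\item[(i)] $D\ne\R^n$ and $D+BD=\R^n$;
\item[(ii)] there is a vector $v\in\tau+P$ with $Bv\in\tau+P$.
\end{enumerate}
Then $\langle g,h\rangle$ does not act properly discontinuously.
\end{lem}

\begin{proof}
For $y\in D$ and $p\in P$ the sequence
\[
g^{-k}\bigl(y+k(\tau+p)\bigr)=A^{-k}y+kA^{-k}p,\qquad k\ge0,
\]
is bounded. By (i) there is an $x\in D$ with $h(x)\in D$. By (ii), both sequences
\[
x_k=g^{-k}(x+kv)\qquad\text{and}\qquad g^{-k}hg^k(x_k)=g^{-k}\bigl(h(x)+kBv\bigr)
\]
are therefore bounded. If the action were properly discontinuous, two of the elements $g^{-k}hg^k$ would coincide. Then $B$ would commute with a positive power of $A$, so $BD=D$. This contradicts (i).
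\end{proof}

To apply the lemma we fix some notation. An \emph{algebraic group} is the group of real points of a linear algebraic group over $\R$. For such groups, connectedness, quotients and derived groups are meant in the algebraic sense. Lie algebras are denoted by the corresponding German letters. By a theorem of Mostow (\cite{MO1}), an algebraic group $G$ with unipotent radical $U$ splits as $G=U\rtimes R$ with $R$ reductive. Moreover, every reductive subgroup and every semisimple element of $G$ is conjugate into $R$. We always write
\[
\Ls=[\Lr,\Lr].
\]
This is a Levi subalgebra of $\Lg$.

\begin{defi}
A real $\Ls$-module is \emph{classical} if it has the form $V\oplus F$, where $\Ls F=0$ and one of the following holds:
\begin{enumerate}
\item[(I)] $\Ls$ acts on $V$ as $\Lsl_3(\R)$ on $\R^3$, as $\Lsl_4(\R)$ on $\R^4$, or as $\Lsp_4(\R)$ on $\R^4$;
\item[(II)] $\Ls$ acts on $V$ as $\Lso(3,2)$ on $\R^5$, and $F=0$.
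\end{enumerate}
\end{defi}

Let $S\le\SL(V)$ be the corresponding group $\SL_3(\R)$, $\SL_4(\R)$, $\Sp_4(\R)$ or $\SO(3,2)$. We use the theorem of Benoist--Labourie and Prasad (\cite{BL}, \cite{PRA}): the $\R$-regular elements of a Zariski dense subgroup of $S$ are Zariski dense in $S$. For these four groups, \emph{$\R$-regular} means that the eigenvalues on $V$ are real and have pairwise distinct moduli.

\begin{prop}\label{improper}
Let $\Gamma\le\Aff(\R^n)$ have connected Zariski closure $G$. If $\R^n$, with $\Ls$ acting through linear parts, is a classical module, then $\Gamma$ does not act properly discontinuously.
\end{prop}

\begin{proof}
We use induction on $n$. Each term of the derived series of $\Gamma$ is Zariski dense in the corresponding term for $G$, which is connected and still has Levi subalgebra $\Ls$. So we may assume that $\Lg=[\Lg,\Lg]$. Then $\Lg=\Lu\rtimes\Ls$, and $G$ has no nontrivial solvable algebraic quotient.

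Let $M$ be a maximal proper $\ell(G)$-invariant subspace of $\R^n=V\oplus F$. The unipotent radical acts trivially on the irreducible module $\R^n/M$, which is thus irreducible under $\Ls$. Hence either $M$ is a hyperplane containing $V$, or $M=F$. In the first case $\Aff(\R^n/M)$ is solvable, so $G$ acts trivially on $\R^n/M$. Thus $\Gamma$ preserves $M$, and we apply the induction hypothesis to its restriction to $M$.

Now let $M=F$. Since $\Ls F=0$, the group $\ell(G)$ acts on $F$ through a solvable quotient, hence trivially. On $\R^n/F\cong V$ the group $\Gamma$ induces a Zariski dense subgroup of $S$. Choose $g\in\Gamma$ whose image in $S$ is $\R$-regular and, in case (I), does not have the eigenvalue $1$. Replacing $g$ by $g^{-1}$ if necessary, we may assume that at least half of its eigenvalues on $V$ have modulus $\ge1$. The map $A=\ell(g)$ is diagonalizable, so $\R^n=\ker(A-1)\oplus\im(A-1)$. After moving the origin we have $g(x)=Ax+\tau$ with $A\tau=\tau$.

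Define $P$ and $D$ as in Lemma \ref{crit}, and order the eigenlines of $A$ in $V$ by decreasing modulus. Then $W=D/F$ is spanned by the first $j$ of them, where $j\ge\frac12\dim V$. Also $j<\dim V$, because the determinant is $1$. The longest element of the Weyl group is represented by some $w\in S$ which reverses the order of the eigenlines, so $W+wW=V$. This is a Zariski open condition on $w$. Hence some $h\in\Gamma$ satisfies (i), with $B=\ell(h)$.

It remains to check (ii). In case (I) we have $\tau\in\ker(A-1)=F$, so $B\tau=\tau$ and we take $v=\tau$.

In case (II), $P$ is an isotropic plane and $D=P^\perp$. Put $P'=B^{-1}P$. Taking orthogonal complements in (i) gives $P\cap P'=0$. As both planes are maximal isotropic, the form pairs them nondegenerately. So with $L=(P\oplus P')^\perp$ we have
\[
\R^5=P\oplus P'\oplus L,\qquad D=P\oplus L .
\]
Let $v$ be the $L$-component of $\tau\in D$, so that $v\in\tau+P$. Let $\sigma$ be the isometry which fixes $L$ pointwise and exchanges a basis of $P$ with the dual basis of $P'$. Then $\det\sigma=(-1)^2=1$. The isometry $B\sigma$ preserves $P$, hence $D$, and its determinants on $P$ and on $\R^5/D\cong P^*$ are inverse to each other. It therefore acts on the line $D/P$ by $\det(B\sigma)=1$. Thus $Bv=B\sigma v\in v+P=\tau+P$.

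In both cases Lemma \ref{crit} applies.
\end{proof}

\section{Groups acting crystallographically on $G/H$}\label{count}

In this section we use cocompactness to find a classical module. The method of comparing cohomological dimensions goes back to \cite{FG}. Proposition \ref{reduce} is a shortened form of arguments in \cite[\S\S2--3]{TOM} and \cite[\S2]{DP}. We need the following standard facts.

\begin{enumerate}
\item[(a)] Let $U$ be a unipotent algebraic group. Its orbits in an affine variety are closed (\cite{ROS}). Its quotient by an algebraic subgroup is diffeomorphic to some $\R^d$. A discrete subgroup of $U$ is cocompact in its Zariski closure (\cite[Chapter II]{RAG}).
\item[(b)] A group acting crystallographically on a connected manifold is finitely generated. A finitely generated real linear group is virtually torsionfree (Selberg's lemma).
\item[(c)] Let $\Gamma$ be a discrete subgroup of a Lie group $G$, and let $Q$ be a closed connected solvable normal subgroup. Then the closure of the image of $\Gamma$ in $G/Q$ has solvable identity component (\cite[Theorem 8.24]{RAG}). Here everything refers to the Lie group topology.
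\end{enumerate}

For a real semisimple Lie algebra $\Ls$ with Cartan decomposition $\mathfrak k\oplus\mathfrak p$, put $\delta(\Ls)=\dim\mathfrak p$. This is the dimension of the associated contractible symmetric space.

\begin{defi}
A real $\Ls$-module $T\neq0$ is \emph{small} if zero is a weight of $T_\C=T\otimes\C$ and $\dim T\le\delta(\bar\Ls)$, where $\bar\Ls$ is the image of $\Ls$ in $\Lgl(T)$.
\end{defi}

\begin{prop}\label{reduce}
Let $G=U\rtimes R$ be a connected nonsolvable algebraic group, and let $H$ be an algebraic subgroup containing $R$. Suppose that a Zariski dense subgroup $\Gamma\le G$ acts crystallographically on $X=G/H$. Then the $\Ls$-module $\Lg/\Lh$ has a small quotient.
\end{prop}

\begin{proof}
We have $X=U/(U\cap H)\cong\R^d$, and $d>0$ because $\Gamma$ is infinite. We use induction on $d$. By (b) we may assume that $\Gamma$ is torsionfree, so that it acts freely. Dividing $G$ by the kernel of its action then changes neither $\Gamma$ nor $X$. So we may also assume that $G$ acts faithfully, which means that $H$ contains no nontrivial normal subgroup of $G$. Note that $\Gamma$ is discrete in $G$.

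Suppose first that $\Delta=\Gamma\cap U\neq1$. Its Zariski closure $U_1$ is connected and normal in $G$, and so is not contained in $H$. Hence $X_1=U_1\backslash X=G/U_1H$ has dimension less than $d$. By (a), $U_1=\Delta C$ with $C$ compact. Let $K\subseteq X$ be compact. If $\gamma\in\Gamma$ and $\gamma K$ meets $U_1K$, then $\gamma'K$ meets $CK$ for some $\gamma'\in\Delta\gamma$. This happens for only finitely many cosets $\Delta\gamma$. Thus $\Gamma/\Delta\le G/U_1$ acts properly discontinuously on $X_1$. It also acts cocompactly, and the induction hypothesis gives a small quotient of $\Lg/(\Lu_1+\Lh)$.

Now suppose that $\Gamma\cap U=1$. We show in three steps that $T=\Lg/\Lh$ itself is small.

\medskip

\emph{The group $R$ acts faithfully on $T$.} Identify $T$ with an $R$-invariant complement of $\Lh$ in $\Lg$. The map $T\to X$, $Y\mapsto\exp(Y)H$, is $R$-equivariant and a local diffeomorphism at $0$. So an element of $R$ which is trivial on $T$ is trivial on an open subset of $X$, and then on all of $X$ by analyticity.

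\medskip

\emph{We have $d\le\delta(\Ls)$.} Let $Q$ be the connected solvable radical of the Lie group $G$, so that $Q/U$ lies in a central torus of $G/U$. Let $z\in\Gamma\cap Q$. Then $[\Gamma,z]\subseteq\Gamma\cap U=1$, so $z$ is central in $G$. Its semisimple part is central as well. It therefore lies in $R\subseteq H$, and is trivial by faithfulness. So $z$ is a unipotent element of $Q$, whence $z\in\Gamma\cap U=1$.

Thus $\Gamma$ embeds in the semisimple Lie group $G/Q$. By (c) the Lie algebra of the closure of its image is solvable. By Zariski density it is an ideal of $\Ls$, so it is zero and the image is discrete. Hence $\Gamma$ acts freely and properly discontinuously on the symmetric space of $\Ls$, and $H_i(\Gamma;\Z/2)=0$ for $i>\delta(\Ls)$. On the other hand $H_d(\Gamma;\Z/2)\ne0$, since $\Gamma\backslash X$ is a closed aspherical $d$-manifold.

\medskip

\emph{Zero is a weight of $T_\C$.} Consider $\rho\colon G\to G/U\cong R\to\GL(T)$, and let $1\ne\gamma\in\Gamma$. Some conjugate of $\gamma$ has Jordan decomposition $s\exp(Y)$ with $s\in R$, $Y\in\Lg$ and $\Ad(s)Y=Y$. This conjugate has no fixed point in $X$, so $Y\notin\Lh$. Hence $1$ is an eigenvalue of $\rho(s)$, and so of $\rho(\gamma)$. By Zariski density the function $\det(\rho(\,\cdot\,)-1)$ vanishes on $G$. Restricting it to a maximal torus, we see that one of the weights is zero.
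\end{proof}

\begin{lem}\label{list}
A small $\Ls$-module $T$ with $\dim T\le5$ is classical, and $\dim T\ge4$.
\end{lem}

\begin{proof}
We may assume that $\Ls$ acts faithfully. It is nonzero since $\delta(\Ls)\ge1$. By Weyl's dimension formula, the semisimple subalgebras of $\Lgl_m(\C)$ which act irreducibly, for $2\le m\le5$, are the following:
\[
\begin{array}{c|c|c|c}
m=2&m=3&m=4&m=5\\ \hline
\Lsl_2&\Lsl_2,\ \Lsl_3&\Lsl_2,\ \Lsl_2\oplus\Lsl_2,\ \Lsp_4,\ \Lsl_4&\Lsl_2,\ \Lso_5,\ \Lsl_5
\end{array}
\]
The module $T_\C$ has either one nontrivial irreducible summand, or two, of dimensions $2,2$ or $2,3$. In the latter case $\Ls_\C$ is $\Lsl_2$, $\Lsl_2\oplus\Lsl_2$ or $\Lsl_2\oplus\Lsl_3$.

If $\Ls_\C=\Lsl_2$, then $\dim T\le\delta(\Ls)\le2$, so $T_\C=\C^2$. If $\Ls_\C=\Lsl_2\oplus\Lsl_2$, then $\dim T\le\delta(\Ls)\le4$, so $T_\C$ is $\C^2\oplus\C^2$ or $\C^2\otimes\C^2$. None of these modules has a zero weight. Neither do the faithful five-dimensional modules of $\Lsl_2\oplus\Lsl_3$ and $\Lsl_5$.

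Hence $T=V\oplus F$, where $F$ is trivial and $V_\C$ is the standard module of $\Lsl_3$, $\Lsl_4$, $\Lsp_4$ or $\Lso_5$. In the first two cases $\Ls=\Lsl(V)$ by dimension. In the last two, the invariant bilinear form on $V_\C$ is unique up to a scalar and can be taken real. So $\Ls$ is $\Lsp_4(\R)$, or $\Lso(p,q)$ with $p+q=5$. For $\Lso(p,q)$ the inequality $5\le\delta(\Ls)=pq$ gives $\{p,q\}=\{3,2\}$. In the other three cases the zero weight forces $F\neq0$.
\end{proof}

\section{The conjecture up to dimension five}

We now combine the two propositions. They are linked by the known fact that $\Aff(N)$ acts by ordinary affine maps when $N$ has class at most two (compare \cite[\S3]{BDD}). We verify it in formula \eqref{affine}.

\begin{thm}\label{main}
Let $N$ be a connected, simply connected nilpotent Lie group with $1\le\dim N\le5$. Then every subgroup $\Gamma$ of $\Aff(N)$ which acts crystallographically on $N$ is virtually polycyclic.
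\end{thm}

\begin{proof}
In exponential coordinates, $\Aff(N)$ is an algebraic group acting algebraically on $N$. After passing to a subgroup of finite index, the Zariski closure $G=U\rtimes R$ of $\Gamma$ is connected. If $G$ is solvable we are done: as a Lie group it has finitely many components, and discrete subgroups of connected solvable Lie groups are polycyclic (\cite{MO2}, \cite[Chapter III]{RAG}). Suppose that $G$ is not solvable.

A maximal reductive subgroup of $\Aut(N)$ is also one of $\Aff(N)$. So after a conjugation $R\le\Aut(N)$, that is, $R$ lies in the stabilizer $H\le G$ of $1\in N$. The orbit $G/H=U\cdot1$ is closed in $N$ by (a), so $\Gamma$ acts crystallographically on it. Its tangent space $\Lg/\Lh$ is an $\Ls$-submodule of $\Ln$. By Proposition \ref{reduce}, Lemma \ref{list} and complete reducibility, $\Ln$ has a classical direct summand of dimension at least $4$. A complementary submodule has dimension at most $1$ and is thus trivial; in case (II) it is zero. Hence $\Ln=V\oplus F$ is itself classical.

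Next we show that $N$ has class at most two. Since $\Ls$ acts by derivations, $F$ is a subalgebra and
\[
[F,V]=[F,\Ls V]\subseteq\Ls\Ln=V.
\]
Being nilpotent of dimension at most $2$, the subalgebra $F$ is abelian. The submodule $[\Ln,\Ln]$ either contains $V$ or lies in $F$. The first alternative gives $F+[\Ln,\Ln]=\Ln$, which is impossible for a proper subalgebra of a nilpotent Lie algebra. So $[\Ln,\Ln]\subseteq F$ and $[F,V]\subseteq V\cap F=0$. Thus $F$ is central and contains $[\Ln,\Ln]$.

By the Campbell--Hausdorff formula, $(\exp a,\alpha)\in\Aff(N)$ therefore acts in exponential coordinates as the affine map
\begin{equation}\label{affine}
x\mapsto a+\alpha_*x+\tfrac12[a,\alpha_*x],\qquad x\in\Ln,
\end{equation}
where $\alpha_*$ is the differential of $\alpha$. This embeds $G$ algebraically in the affine group of the vector space $\Ln$, with $\Ls$ acting on $\Ln$ as before. By Proposition \ref{improper} the action of $\Gamma$ is not properly discontinuous, a contradiction.
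\end{proof}

\end{document}
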